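\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\def\D{{\mathbb D}} \def\T{{\mathbb T}} \def\N{{\mathbb N}}
\def\cA{{\mathcal A}} \def\cF{{\mathcal F}} \def\cR{{\mathcal R}} \def\cT{{\mathcal T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\Id{\mathrm{Id}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}
\title[Maximal subspaces of mixed norm spaces]{The maximal subspaces of semigroups of composition operators on mixed norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every semigroup of analytic self-maps of the disk, every $0<p\le\infty$ and every $\alpha>0$, we determine the maximal subspace of $H(p,\infty,\alpha)$ on which the induced composition operators are strongly continuous. First we give an exact formula for the distance from a function to this subspace, in terms of the hyperbolic speed of the semigroup. It follows that, for non-parabolic semigroups, the subspace and the set of boundary regular fixed points determine each other. Then we identify the subspace up to isomorphism. For $p<\infty$ exactly three spaces occur, according to whether the semigroup has no boundary regular fixed point, has one and is not parabolic, or is parabolic. For $p=\infty$ only $c_0$ and $c_0(\ell_\infty)$ occur.
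\end{abstract}
\maketitle

\section{Introduction}

Let $(\varphi_t)_{t\ge0}$ be a {\sl semigroup of analytic functions} in the unit disk $\D$. This means that the $\varphi_t$ are analytic self-maps of $\D$, that $\varphi_0$ is the identity, that $\varphi_{t+s}=\varphi_t\circ\varphi_s$, and that $\varphi_t\to\varphi_0$ locally uniformly as $t\to0$. We always exclude the trivial semigroup, all of whose members are the identity, and we write $G$ for the infinitesimal generator. If the operators $C_tf=f\circ\varphi_t$, $0\le t\le1$, are uniformly bounded on a space $X$ of analytic functions, then
$$[\varphi_t,X]=\{f\in X:\ \|f\circ\varphi_t-f\|_X\to0\text{ as }t\to0^+\}$$
is the largest subspace of $X$ on which $(C_t)$ is strongly continuous. It is called the {\sl maximal subspace} of the semigroup.

The maximal subspace is all of $X$ for the Hardy and Bergman spaces with finite exponent, by the work of Berkson and Porta \cite{BP} and Siskakis \cite{Sis}. In non-separable spaces it is usually a proper subspace. Blasco et al.\ \cite{BCDMPS} showed that, for a Banach space containing the constants, it is the closure of $\{f\in X:Gf'\in X\}$. This closure is hard to compute, and most later work asks whether it is the whole space or the closure of the polynomials; see \cite{BCHMP} for weighted sup-norm spaces and \cite{AJS}, \cite{CD} for $BMOA$ and the Bloch space.

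Here we deal with the mixed norm spaces $H(p,\infty,\alpha)$, where $0<p\le\infty$ and $\alpha>0$. For a Borel function $u$ on $\D$ put
$$M_p(r,u)=\left(\int_0^{2\pi}|u(re^{i\theta})|^p\,\frac{d\theta}{2\pi}\right)^{\frac1p},\qquad M_\infty(r,u)=\sup_{|z|=r}|u(z)|,$$
and
$$\|u\|_{p,\infty,\alpha}=\sup_{0\le r<1}(1-r)^\alpha M_p(r,u).$$
The analytic functions for which this quantity is finite form $H(p,\infty,\alpha)$. Those with $(1-r)^\alpha M_p(r,f)\to0$ as $r\to1$ form $H(p,0,\alpha)$. Ar\'evalo, Contreras and Rodr\'iguez-Piazza \cite{ACR} proved that $[\varphi_t,H(p,\infty,\alpha)]$ is never the whole space, that it equals $H(p,0,\alpha)$ if
\begin{equation}\label{vanishing}
\lim_{|z|\to1}\frac{1-|z|^2}{|G(z)|}=0,
\end{equation}
and that otherwise it contains a copy of $\ell_\infty$. Recently, Chalmoukis and Moreno \cite{CM} showed that \eqref{vanishing} characterizes the minimality of the maximal subspace in another scale of spaces, which includes $H(\infty,\infty,\alpha)$ and the analytic Morrey spaces. When \eqref{vanishing} fails, these results do not say which functions belong to the maximal subspace, or which space it is. We answer both questions for $H(p,\infty,\alpha)$, for all semigroups and all values of the parameters, including $p<1$.

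The answers depend on the {\sl hyperbolic speed} of the semigroup,
$$v(z)=\frac{|G(z)|}{1-|z|^2}.$$
In Section 4 (Theorem \ref{distance}) we prove that, for every $f\in H(p,\infty,\alpha)$,
$$\dist\bigl(f,[\varphi_t,H(p,\infty,\alpha)]\bigr)=\lim_{\lambda\to\infty}\bigl\|f\chi_{\{v>\lambda\}}\bigr\|_{p,\infty,\alpha}.$$
Thus the maximal subspace is defined by a ``little-oh'' condition that is imposed only where the semigroup is fast. In Section 5 we use this to decide when one maximal subspace is contained in another (Theorem \ref{inclusion}). For elliptic and hyperbolic semigroups only the boundary regular fixed points matter, and the maximal subspaces of these semigroups correspond bijectively to the countable subsets of the unit circle $\T$. We also show that the maximal subspace is never complemented (Theorem \ref{uncomplemented}).

In Section 6 (Theorem \ref{types}) we find the isomorphic type. For $p<\infty$, let $E_1=(\sum_n\ell_p^n)_{c_0}$. Let $E_2$ be the space of scalar matrices $(a_{nj})$ for which the series $\sum_j|a_{nj}|^p$ are bounded and convergent uniformly in $n$, and let $E_3$ be the analogous space of matrices with entries in $\ell_p$. Then
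$$[\varphi_t,H(p,\infty,\alpha)]\cong\begin{cases}E_1&\text{if $(\varphi_t)$ has no boundary regular fixed point,}\\ E_2&\text{if it has at least one and is not parabolic,}\\ E_3&\text{if it is parabolic,}\end{cases}$$
and no two of these spaces are isomorphic. So the dichotomy of \cite{ACR} refines to a trichotomy, and the linear topological structure of the maximal subspace detects whether the semigroup is parabolic. For $p=\infty$ we get $c_0$ in the first case and $c_0(\ell_\infty)$ in the other two. Our arguments need $\alpha>0$, and we make no claim about the Bloch space or $BMOA$.

In what follows $p$ and $\alpha$ are fixed, $1/\infty=0$, and we abbreviate
$$X=H(p,\infty,\alpha),\qquad Y=[\varphi_t,X],\qquad \|\cdot\|=\|\cdot\|_{p,\infty,\alpha},\qquad \kappa=\min\{p,1\}.$$
The space $X$ is complete and $\|\cdot\|^\kappa$ is subadditive. Unless we say otherwise, the constants implicit in $\lesssim$ and $\approx$ depend only on $p$ and $\alpha$. Finite sets count as countable.

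\section{Background on semigroups of analytic functions and their speed}

We denote by $\rho$ the distance induced by the metric $|dz|/(1-|z|^2)$, and we put $\Delta(z,R)=\{w:\rho(z,w)<R\}$. The invariant measure is $d\tau(w)=(1-|w|^2)^{-2}dA(w)$, where $dA$ is normalized area. Recall that
\begin{equation}\label{cosh}
\cosh\rho(z,w)=\frac{|1-\overline wz|}{\sqrt{(1-|z|^2)(1-|w|^2)}}.
\end{equation}
Two standard facts will be used without comment. If $z$ and $w$ are moved a hyperbolic distance at most $R$, then $1-|z|$ and $|1-\overline wz|$ change at most by a factor depending on $R$. A disk $\Delta(w,R)$ meets the circle $|z|=r$ in a set of angular measure at most $C_R(1-r)$.

The generator satisfies (see \cite{BP}, \cite{BCD})
\begin{equation}\label{ode}
\frac{\partial\varphi_t(z)}{\partial t}=G(\varphi_t(z))=G(z)\varphi_t'(z),\qquad G(z)=(\overline bz-1)(z-b)P(z).
\end{equation}
Here $b\in\overline\D$ is the Denjoy--Wolff point, and $P$ is analytic, has no zeros and satisfies $\re P\ge0$. Conversely, every function of this form is a generator. A point $\zeta\in\T$ is a {\sl boundary regular fixed point} if each $\varphi_t$ has angular limit $\zeta$ and a finite angular derivative at $\zeta$. We write $\cF$ for the set of these points.

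\begin{thmx}[\cite{CDP}; see also {\cite[Chapter 12]{BCD}}]\label{brfp}
A point $\zeta\in\T$ belongs to $\cF$ if and only if $G(z)/(z-\zeta)$ has a finite angular limit $\beta(\zeta)$ at $\zeta$. In that case $\beta(\zeta)$ is real and $\varphi_t'(\zeta)=e^{\beta(\zeta)t}$.
\end{thmx}

The semigroup is {\sl elliptic} if $b\in\D$. If $b\in\T$, then $b\in\cF$ and $\beta(b)\le0$. The semigroup is then {\sl hyperbolic} if $\beta(b)<0$ and {\sl parabolic} if $\beta(b)=0$.

It is convenient to remove the possible zero of $v$. Write $G=\omega G_0$, where $\omega(z)=(b-z)/(1-\overline bz)$ and $G_0(z)=(1-\overline bz)^2P(z)$, and define
$$\sigma(z)=\frac{|G_0(z)|}{1-|z|^2},\qquad \Omega_\lambda=\{z\in\D:\sigma(z)>\lambda\}.$$
The function $\sigma$ is continuous, so $\Omega_\lambda$ misses any given compact set when $\lambda$ is large. Since $v=|\omega|\sigma\le\sigma$ and $|\omega(z)|\to1$ as $|z|\to1$,
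\begin{equation}\label{vsigma}
\{v>\lambda\}\subseteq\Omega_\lambda\subseteq\{v>\lambda/2\}\qquad\text{for all large }\lambda.
\end{equation}
In particular, $v$ and $\sigma$ are bounded on the same sets.

\begin{lemma}\label{speed}
The following hold for $z,w\in\D$ and $t\ge0$.
\begin{itemize}
\item[(a)] $|\log\sigma(z)-\log\sigma(w)|\le8\rho(z,w)$.
\item[(b)] $|G'(z)|\le7v(z)$ for all $z$ outside some compact set.
\item[(c)] $v(\varphi_t(z))\le v(z)$ and $\rho(z,\varphi_t(z))\le tv(z)$.
\item[(d)] $1/\sigma(\varphi_t(z))\le1/\sigma(z)+8t$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Schwarz--Pick Lemma, $(1-|z|^2)|P'|\le2|P|$. Hence $(1-|z|^2)|G_0'/G_0|\le6$ and $(1-|z|^2)|\nabla\log\sigma|\le8$, which gives (a). We also get (b), because $(1-|z|^2)|\omega'/\omega|\to0$ as $|z|\to1$. The first inequality in (c) follows from \eqref{ode} and the Schwarz--Pick Lemma. It implies the second, since the curve $t\mapsto\varphi_t(z)$ has hyperbolic speed $v(\varphi_t(z))$. Finally, by (a), the derivative of $1/\sigma$ along this curve is at most $8v/\sigma\le8$.
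\end{proof}

Next we locate the sets on which the speed is bounded, using the Stolz regions $\Gamma(\zeta,M)=\{z\in\D:|\zeta-z|<M(1-|z|)\}$, $M>1$. The proof rests on the well-known relation between $\cF$ and the atoms of the Herglotz measure of $1/P$.

\begin{prop}\label{slow}
\begin{itemize}
\item[(a)] If $\zeta\in\cF$, then $\sigma$ is bounded on every $\Gamma(\zeta,M)$. If $\sigma$ is bounded on the radius $[0,\zeta)$, then $\zeta\in\cF$.
\item[(b)] If the semigroup is not parabolic, then each set $\{\sigma\le\lambda\}$ is contained in the union of a compact subset of $\D$ and finitely many Stolz regions with vertices in $\cF$. Moreover, $\cF$ is countable.
\item[(c)] If the semigroup is parabolic, then $|\{\theta:\sigma(re^{i\theta})<1\}|/(1-r)\to\infty$ as $r\to1$.
\end{itemize}
\end{prop}

\begin{proof}
On $\Gamma(\zeta,M)$ we have $v(z)\le M|G(z)/(z-\zeta)|$. By Theorem \ref{brfp} this proves the first half of (a). In the parabolic case it shows that $\sigma=v<1$ on $\Gamma(b,M)\cap\{|z|=r\}$ for $r$ close to $1$. This arc has angular measure at least $2(M-1)(1-r)$, and (c) follows.

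For a finite complex measure $\nu$ on $\T$ let $C\nu(z)=\int(\xi-z)^{-1}d\nu(\xi)$. By dominated convergence,
\begin{equation}\label{atom}
\angle\lim_{z\to\zeta}(\zeta-z)\,C\nu(z)=\nu(\{\zeta\}).
\end{equation}
The Herglotz formula gives $c\in\mathbb R$ and a finite positive measure $\mu$ with
\begin{equation}\label{herglotz}
\frac1{P(z)}=ic+\int_\T\frac{\xi+z}{\xi-z}\,d\mu(\xi).
\end{equation}
Constants are of the form $C\nu$, so $1/P=C\nu$ for some $\nu$. By \eqref{atom} and Theorem \ref{brfp}, every atom of $\nu$ is in $\cF$. If $\zeta\ne b$ and $\sigma$ is bounded on $[0,\zeta)$, then $(1-r)/|P(r\zeta)|$ is bounded away from zero, so $\zeta$ is an atom. As $b\in\cF$ whenever $b\in\T$, this completes (a).

For (b), we claim that there are a finite measure $\nu$, with all its atoms in $\cF$, and a constant $C_b$ such that
\begin{equation}\label{cauchy}
1/\sigma(z)\le C_b(1-|z|)\,|C\nu(z)|,\qquad z\in\D.
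\end{equation}
In the elliptic case the previous measure works. In the hyperbolic case we rotate so that $b=1$. Then $1/((1-r)P(r))$ has a finite limit as $r\to1$. Taking real parts in \eqref{herglotz} and using Fatou's Lemma, we get $\int|\xi-1|^{-2}d\mu<\infty$. Since $1/P(r)\to0$ and $|\xi-r|\ge|\xi-1|/2$, dominated convergence gives $ic=-\int\frac{\xi+1}{\xi-1}\,d\mu$. Therefore
$$\frac1{G(z)}=\frac1{(1-z)^2}\int_\T\left(\frac{\xi+z}{\xi-z}-\frac{\xi+1}{\xi-1}\right)d\mu(\xi)=\int_\T\left(\frac1{1-z}-\frac1{\xi-z}\right)\frac{2\,d\mu(\xi)}{|\xi-1|^2}.$$
So $1/G=C\nu$ for a finite measure $\nu$, whose atoms are in $\cF$ by \eqref{atom}. The claim is proved.

Given $\varepsilon>0$, write $\nu=\nu_1+\nu_2+\nu_3$, where $\nu_1$ is the restriction of $\nu$ to finitely many atoms $\zeta_1,\dots,\zeta_k$, $\|\nu_2\|<\varepsilon$, and $\nu_3$ has no atoms. Outside $\bigcup_j\Gamma(\zeta_j,M)$ we have, for every $\delta>0$,
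$$(1-|z|)|C\nu(z)|\le\frac{\|\nu_1\|}M+\varepsilon+|\nu_3|(\{\xi:|\xi-z|<\delta\})+\frac{1-|z|}\delta\|\nu_3\|.$$
For small $\delta$ the third term is less than $\varepsilon$ for all $z$. For large $M$ the whole sum is then less than $4\varepsilon$ outside a compact set. With $\varepsilon=1/(4C_b\lambda)$, \eqref{cauchy} gives the required covering. By (a), each point of $\cF$ is one of the vertices used for some integer $\lambda$, so $\cF$ is countable.
\end{proof}

The last lemma of this section says that the speed cannot pass abruptly from small to large values along a circle.

\begin{lemma}\label{window}
The function $\sigma$ is unbounded. There is an absolute constant $C_1>1$ such that, for every $\lambda>0$ and all $r$ close enough to $1$,
$$|\{\theta:\lambda\le\sigma(re^{i\theta})\le C_1\lambda\}|\ge\tfrac12\,|\{\theta:\sigma(re^{i\theta})<\lambda\}|.$$
\end{lemma}

\begin{proof}
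Put $u(\theta)=\log\sigma(re^{i\theta})$ and let $u_I$ be its mean over an arc $I$. The mean over the whole circle is $\log|G_0(0)|-\log(1-r^2)$. It tends to infinity, so $\sigma$ is unbounded.

There is a branch of $\log G_0$ with $|\im\log G_0|\le3\pi/2$. Conjugation is bounded from $L^\infty$ to $BMO$ \cite[Chapter VI]{Gar}, so $|I|^{-1}\int_I|u-u_I|\le C_0$ for all $I$ and $r$, with $C_0$ absolute. Let $a=\log\lambda+4C_0$, and take $r$ so large that the mean of $u$ over the circle exceeds $a$. The maximal dyadic arcs $I$ with $u_I\le a$ are disjoint, and by continuity they cover $\{u<\log\lambda\}$. The mean over the parent of such an arc exceeds $a$, so $u_I\ge a-2C_0$. By Chebyshev's inequality, $|u-u_I|\le2C_0$ on at least half of $I$. There we have $\log\lambda\le u\le\log\lambda+6C_0$. We take $C_1=e^{6C_0}$.
\end{proof}

\section{Mixed norm spaces and integral operators}

For a Borel function $u$ on $\D$ we define
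$$N(u)=\lim_{\lambda\to\infty}\|u\chi_{\Omega_\lambda}\|=\lim_{\lambda\to\infty}\|u\chi_{\{v>\lambda\}}\|,\qquad u_R^*(z)=\sup_{\Delta(z,R)}|u|,\qquad u^*=u_1^*.$$
The limits exist by monotonicity and agree by \eqref{vsigma}. Clearly $N(u)\le\|u\|$ and $N^\kappa$ is subadditive. If $f$ is analytic and $\rho(z,w)\le1/2$, Cauchy's estimates give
\begin{equation}\label{taylor}
|f(w)-f(z)|\lesssim\rho(z,w)f^*(z),\qquad|f(w)-f(z)-f'(z)(w-z)|\lesssim\rho(z,w)^2f^*(z).
\end{equation}

For $p<\infty$ we say that $u$ has the {\sl submean property} with constant $A$ if
$$|u(z)|^p\le A\int_{\Delta(z,1)}|u|^p\,d\tau,\qquad z\in\D.$$
This holds with an absolute constant when $|u|^p$ is subharmonic. For $p=\infty$ we agree that every function has this property, with $A=1$.

\begin{lemma}\label{maximal}
If $u$ has the submean property with constant $A$, then $\|u_R^*\|\le C\|u\|$ and $N(u_R^*)\le CN(u)$, where $C=C(p,\alpha,A,R)$.
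\end{lemma}

\begin{proof}
Let $\lambda\ge0$ and $\mu=e^{-8(R+1)}\lambda$. It is enough to show that $\|u_R^*\chi_{\Omega_\lambda}\|\le C\|u\chi_{\Omega_\mu}\|$. If $z\in\Omega_\lambda$, then $\Delta(z,R+1)\subseteq\Omega_\mu$ by Lemma \ref{speed}(a). This settles the case $p=\infty$. For $p<\infty$ it gives
$$u_R^*(z)^p\chi_{\Omega_\lambda}(z)\le A\int_{\Delta(z,R+1)}|u\chi_{\Omega_\mu}|^p\,d\tau.$$
We integrate over $|z|=r$ and use Fubini's Theorem. With constants depending also on $A$ and $R$,
$$M_p^p(r,u_R^*\chi_{\Omega_\lambda})\lesssim\frac1{1-r}\int_{\{x:\,1-x\approx1-r\}}M_p^p(x,u\chi_{\Omega_\mu})\,dx\lesssim\frac{\|u\chi_{\Omega_\mu}\|^p}{(1-r)^{\alpha p}}.\qedhere$$
\end{proof}

The argument used in \cite{Sis} and \cite{ACR} to bound composition operators needs only subharmonicity.

\begin{lemma}\label{composition}
Let $\varphi$ be an analytic self-map of $\D$ with $|\varphi(0)|\le1/2$. Suppose that $p=\infty$, or that $|u|^p$ is continuous and subharmonic. Then $\|u\circ\varphi\|\lesssim\|u\|$.
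\end{lemma}

\begin{proof}
The Schwarz--Pick Lemma gives $1-|\varphi(z)|>(1-|z|)/3$, which is enough for $p=\infty$. For $p<\infty$, let $R=(2+r)/3$ and let $h$ be the harmonic function in $|z|<R$ with boundary values $|u|^p$. By Harnack's inequality,
$$M_p^p(r,u\circ\varphi)\le h(\varphi(0))\le7h(0)=7M_p^p(R,u).\qedhere$$
\end{proof}

We now fix $s=2\alpha+2+1/p$ and put $k_w(z)=\bigl(\frac{1-|w|^2}{1-\overline wz}\bigr)^s$. We shall use the weighted Bergman projection
$$Bu(z)=(s-1)\int_\D k_w(z)u(w)\,d\tau(w)$$
and two positive operators that dominate it up to a constant,
$$Ku(z)=\int_\D|k_w(z)u(w)|\,d\tau(w),\qquad K^+u(z)=\int_\D e^{\alpha\rho(z,w)}|k_w(z)u(w)|\,d\tau(w).$$
They are controlled by the usual estimates of Forelli--Rudin type (see \cite[Chapter 1]{HKZ}). Let
$$J_cu(z)=\int_\D\left(\frac{1-|w|^2}{|1-\overline wz|}\right)^c|u(w)|\,d\tau(w),$$
and suppose that $1\le q\le\infty$, $\gamma>0$ and $c>\gamma+1$. Since $\int_0^{2\pi}|1-xe^{i\theta}|^{-c}d\theta\le C_c(1-x)^{1-c}$, Minkowski's inequality gives
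\begin{equation}\label{FR}
M_q(r,J_cu)\le C\|u\|_{q,\infty,\gamma}\int_0^1\frac{(1-x)^{c-2-\gamma}}{(1-rx)^{c-1}}\,dx\le\frac{C'\|u\|_{q,\infty,\gamma}}{(1-r)^\gamma},
\end{equation}
where $C$ and $C'$ depend on $c$ and $\gamma$.

\begin{lemma}\label{kernel}
If $\|u^*\|<\infty$, then $\|K^+u\|\lesssim\|u^*\|$, $N(Ku)\lesssim N(u^*)$ and $Bu\in X$. Moreover, $Bf=f$ for every $f\in X$.
\end{lemma}

\begin{proof}
Put $u_1(w)=(1-|w|^2)^{\alpha/2}u(w)$ and $c=s-\alpha$. By \eqref{cosh},
$$K^+u(z)\le2^\alpha(1-|z|^2)^{-\alpha/2}J_cu_1(z).$$
For $p\ge1$ the first estimate follows from \eqref{FR} with $q=p$ and $\gamma=\alpha/2$. For $p<1$, cover $\D$ by disks $\Delta_j=\Delta(z_j,1/2)$ with bounded overlap. Then
$$(J_cu_1(z))^p\lesssim\sum_j\left(\frac{1-|z_j|^2}{|1-\overline{z_j}z|}\right)^{cp}\sup_{\Delta_j}|u_1|^p\lesssim J_{cp}\bigl((u_1^*)^p\bigr)(z).$$
Since $u_1^*(w)\lesssim(1-|w|)^{\alpha/2}u^*(w)$ and $cp>1+\alpha p/2$, we conclude by \eqref{FR} with $q=1$ and $\gamma=\alpha p/2$.

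Let $\Lambda>\lambda$. If $z\in\Omega_\Lambda$ and $w\notin\Omega_\lambda$, then $e^{\alpha\rho(z,w)}\ge(\Lambda/\lambda)^{\alpha/8}$ by Lemma \ref{speed}(a). Hence
$$\chi_{\Omega_\Lambda}Ku\le K^+(u\chi_{\Omega_\lambda})+(\lambda/\Lambda)^{\alpha/8}K^+u.$$
Also $(u\chi_{\Omega_\lambda})^*\le u^*\chi_{\Omega_\mu}$ with $\mu=e^{-8}\lambda$. Letting $\Lambda\to\infty$ and then $\lambda\to\infty$, we get the second estimate.

For $z$ in a compact set, $|k_w(z)|$ is comparable to $(1-|w|)^s$. As $Ku$ is finite somewhere, $u$ is integrable against $(1-|w|^2)^{s-2}dA(w)$. So $Bu$ is analytic, and it belongs to $X$. By Lemma \ref{maximal} all this applies to $u=f\in X$, and then $Bf=f$ is the reproducing formula for weighted Bergman spaces \cite[Chapter 1]{HKZ}.
\end{proof}

\section{The maximal subspace of $H(p,\infty,\alpha)$}

We can now prove our first main result.

\begin{thm}\label{distance}
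Let $0<p\le\infty$ and $\alpha>0$, and let $(\varphi_t)$ be a semigroup with hyperbolic speed $v$. For every $f\in X=H(p,\infty,\alpha)$,
$$\dist(f,[\varphi_t,X])=\lim_{\lambda\to\infty}\|f\chi_{\{v>\lambda\}}\|\approx\limsup_{t\to0^+}\|f\circ\varphi_t-f\|,$$
with constants depending only on $p$ and $\alpha$. In particular, $[\varphi_t,X]=\{f\in X:N(f)=0\}$.
\end{thm}

The comparison on the right is proved in two lemmas.

\begin{lemma}\label{upper}
If $f\in X$, then $\limsup_{t\to0^+}\|f\circ\varphi_t-f\|\lesssim N(f)$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and put $\mu=e^{-8}\lambda/2$. If $p=\infty$, let $u=|f|\chi_{\Omega_\mu}$. If $p<\infty$, define $u\ge0$ by
$$u(z)^p=\int_{\Omega_\mu}|k_w(z)|^p|f(w)|^p\,d\tau(w).$$
By \eqref{FR} with $q=1$, $\gamma=\alpha p$ and $c=sp$, we have $\|u\|\lesssim\|f\chi_{\Omega_\mu}\|$. The integral converges locally uniformly, so $u^p$ is continuous and subharmonic. If $z\in\Omega_{\lambda/2}$, then $\Delta(z,1)\subseteq\Omega_\mu$, and $|k_w(z)|\approx1$ for $w\in\Delta(z,1)$. So the submean property gives $|f|\lesssim u$ on $\Omega_{\lambda/2}$. Both estimates are trivial for $p=\infty$.

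Let $t\le1/(8\lambda)$ be so small that $|\varphi_t(0)|\le1/2$. By Lemma \ref{speed}(d), $\varphi_t(\Omega_\lambda)\subseteq\Omega_{\lambda/2}$. By Lemma \ref{speed}(c), $\rho(z,\varphi_t(z))\le t\lambda\le1/8$ for $z\notin\Omega_\lambda$. Using \eqref{taylor} at these points, we obtain on the whole disk
$$|f\circ\varphi_t-f|\lesssim t\lambda f^*+|f|\chi_{\Omega_\lambda}+u\circ\varphi_t.$$
Lemmas \ref{maximal} and \ref{composition} now give $\limsup_{t\to0^+}\|f\circ\varphi_t-f\|\lesssim\|f\chi_{\Omega_\mu}\|$. Let $\lambda\to\infty$.
\end{proof}

For the converse we cannot integrate the orbit of $f$ in $X$, since $p$ may be less than $1$. Instead we average $p$-th powers, which allows us to choose a different time at each point.

\begin{lemma}\label{lower}
If $f\in X$, then $N(f)\lesssim\limsup_{t\to0^+}\|f\circ\varphi_t-f\|$.
\end{lemma}

\begin{proof}
Suppose that $\|f\circ\varphi_t-f\|\le\varepsilon$ for $0\le t\le2t_0$. We must show that $N(f)\lesssim\varepsilon$. Define
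$$u(z)=\left(\frac1{t_0}\int_0^{2t_0}|f(\varphi_t(z))-f(z)|^p\,dt\right)^{\frac1p},$$
with the supremum over $0\le t\le2t_0$ if $p=\infty$. Then $\|u\|\le2^{1/p}\varepsilon$. For $p<\infty$ the function $u^p$ is subharmonic, so $u$ has the submean property. If $0\le x,t\le t_0$ and $w=\varphi_x(z)$, then
$$f(w)-f(z)=\bigl[f(\varphi_{t+x}(z))-f(z)\bigr]-\bigl[f(\varphi_t(w))-f(w)\bigr].$$
Taking $p$-means in $t\in[0,t_0]$, we get
\begin{equation}\label{anytime}
|f(\varphi_x(z))-f(z)|\lesssim u(z)+u(\varphi_x(z)),\qquad0\le x\le t_0,\ z\in\D.
\end{equation}

Fix $0<\delta\le1/20$. Take $\lambda$ so large that, for each $z\in\Omega_\lambda$, we have $|z|>1/2$, $v(z)\ge\delta/t_0$, and $|G'|\le7v$ on $\Delta(z,1)$. This is possible by \eqref{vsigma} and Lemma \ref{speed}(a),(b). Given $z\in\Omega_\lambda$, put $x=\delta/v(z)$ and $w=\varphi_x(z)$. For $0\le t\le x$, Lemma \ref{speed}(c) gives $\rho(z,\varphi_t(z))\le\delta$ and $|G'(\varphi_t(z))|\le7v(z)$. Hence
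$$\left|\frac{G(\varphi_t(z))}{G(z)}-1\right|=\left|\exp\left(\int_0^tG'(\varphi_y(z))\,dy\right)-1\right|\le e^{7\delta}-1<\frac12,$$
and so
$$|w-z|=\left|\int_0^xG(\varphi_t(z))\,dt\right|\ge\frac x2|G(z)|=\frac\delta2(1-|z|^2).$$
Together with \eqref{taylor} and \eqref{anytime}, this yields
\begin{equation}\label{derivative}
(1-|z|^2)|f'(z)|\lesssim\delta^{-1}u^*(z)+\delta f^*(z),\qquad z\in\Omega_\lambda.
\end{equation}

For $z=re^{i\theta}$ with $r>1/2$, put $z'=(2r-1)e^{i\theta}$ and $g(z)=f(z')$. Put $g=0$ elsewhere. We have $1-|z'|=2(1-|z|)$ and $\rho(z,z')<1$. In particular $\sigma(z')\ge e^{-8}\sigma(z)$, and it follows that $N(g)\le2^{-\alpha}N(f)$. If $\sigma(z)>e^8\lambda$, the segment $[z',z]$ lies in $\Omega_\lambda$. Integrating \eqref{derivative} along it, we get
$$|f(z)|\le|g(z)|+C\delta^{-1}u_2^*(z)+C\delta f_2^*(z).$$
By Lemma \ref{maximal},
$$N(f)^\kappa\le2^{-\alpha\kappa}N(f)^\kappa+C'(\varepsilon/\delta)^\kappa+C'\delta^\kappa N(f)^\kappa,$$
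where $C'$ depends only on $p$ and $\alpha$. Choose $\delta$ so that $2C'\delta^\kappa\le1-2^{-\alpha\kappa}$. Since $N(f)$ is finite, we conclude that $N(f)\lesssim\varepsilon$.
\end{proof}

To compute the distance we split the reproducing formula along level sets, as in the proof of Jones' theorem on the closure of $BMOA$ in the Bloch space \cite{GZ}. A slowly varying cut-off gives an equality.

\begin{proof}[Proof of Theorem \ref{distance}]
By the two lemmas, $Y=\{f\in X:N(f)=0\}$, and it remains to show that $\dist(f,Y)=N(f)$. If $g\in Y$, then $N(f)\le N(f-g)\le\|f-g\|$. So $N(f)\le\dist(f,Y)$.

Conversely, fix $\lambda,\varepsilon>0$ and put
$$\eta=\min\{1,\varepsilon\log^+(\sigma/\lambda)\},\qquad g=B((1-\eta)f).$$
The function $((1-\eta)f)^*$ vanishes where $\sigma\ge\lambda e^{8+1/\varepsilon}$. By Lemma \ref{kernel}, $g\in X$ and $N(g)=0$, that is, $g\in Y$. Since $Bf=f$,
$$f(z)-g(z)=B(\eta f)(z)=\eta(z)f(z)+(s-1)\int_\D k_w(z)\bigl(\eta(w)-\eta(z)\bigr)f(w)\,d\tau(w).$$
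Now $0\le\eta\le\chi_{\Omega_\lambda}$, and $|\eta(w)-\eta(z)|\le8\varepsilon\rho(z,w)\lesssim\varepsilon e^{\alpha\rho(z,w)}$ by Lemma \ref{speed}(a). Thus $|f-g|\le|f|\chi_{\Omega_\lambda}+C\varepsilon K^+f$, and
$$\dist(f,Y)^\kappa\le\|f\chi_{\Omega_\lambda}\|^\kappa+C'\varepsilon^\kappa\|f\|^\kappa.$$
Let $\varepsilon\to0$ and $\lambda\to\infty$.
\end{proof}

Parts (a) and (b) of Proposition \ref{slow} turn the theorem into a statement about fixed points.

\begin{cor}\label{stolz}
If $(\varphi_t)$ is not parabolic and $f\in X$, then
$$\dist(f,[\varphi_t,X])=\inf_D\|f\chi_{\D\setminus D}\|,$$
where $D$ runs over the unions of a compact subset of $\D$ and finitely many Stolz regions with vertices in $\cF$. In particular, $[\varphi_t,X]=H(p,0,\alpha)$ if $\cF=\emptyset$.
\end{cor}

For $\cF=\emptyset$ the formula reads $\dist(f,H(p,0,\alpha))=\limsup_{r\to1}(1-r)^\alpha M_p(r,f)$. Formulas of this special kind are known for many pairs of ``big-Oh'' and ``little-oh'' Banach spaces \cite{Per}.

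\section{Sampling and interpolation in the maximal subspace}

In this section we transfer the maximal subspace to spaces of sequences. The discretization of the reproducing formula and the use of sparse sets of kernels are due to Coifman and Rochberg \cite{CR} and Rochberg \cite{Roc}. What we have to check is that both constructions respect the condition $N(f)=0$.

An {\sl array} is a countable set $\cA$, partitioned into {\sl rows} $\cA_n$, together with a {\sl height} function $h:\cA\to(0,\infty)$. Let $S(\cA)$ be the space of scalar families $a=(a_i)_{i\in\cA}$ with
$$\|a\|=\sup_n\|(a_i)_{i\in\cA_n}\|_{\ell_p}<\infty.$$
Let $S_0(\cA)$ be the closed subspace defined by $\lim_{\lambda\to\infty}\|a\chi_{\{h>\lambda\}}\|=0$. It depends on $h$ only through the family of sets on which $h$ is bounded. We write $E\prec F$ if the identity of $E$ factors through $F$, that is, if $E$ is isomorphic to a complemented subspace of $F$.

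If an array $\cA$ is a subset of $\D$, its height will always be $\sigma$, and we put
$$\cR f=\bigl((1-|w|)^{\alpha+\frac1p}f(w)\bigr)_{w\in\cA}.$$
Suppose that each $w\in\cA$ lies in a Borel set $Q_w$, its {\sl cell}. Assume that the cells are disjoint, that two points of the same cell are at distance less than $1$, and that $\inf_w\tau(Q_w)>0$. Then
$$u_a=\sum_{w\in\cA}a_w(1-|w|)^{-\alpha-\frac1p}\chi_{Q_w}$$
has the submean property. Assume also that $\|u_a\|$ is comparable to $\|a\|$. On each cell $\sigma$ varies at most by the factor $e^8$, so Lemma \ref{maximal} shows that, for $a\in S(\cA)$,
\begin{equation}\label{cells}
\|u_a^*\|\le C\|a\|,\qquad a\in S_0(\cA)\iff N(u_a)=0\iff N(u_a^*)=0.
\end{equation}
Since $|u_{\cR f}|\le f^*$, it follows from Lemma \ref{maximal} and Theorem \ref{distance} that
\begin{equation}\label{restriction}
\cR:X\to S(\cA)\text{ is bounded}\quad\text{and}\quad\cR(Y)\subseteq S_0(\cA).
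\end{equation}

\begin{prop}\label{sampling}
There is an array $\cA\subset\D$ such that $Y\prec S_0(\cA)$. Its rows are finite, it has finitely many points in each compact subset of $\D$, and each Stolz region contains a bounded number of points of each row.
\end{prop}

\begin{proof}
Let $m\ge28$ be an integer. For $n\ge0$, divide the set $1-2^{-n/m}\le|z|<1-2^{-(n+1)/m}$ into $\lceil m2^{n/m}\rceil$ cells of equal angle. Choose one point in each of them to form $\cA_n$. The last sentence of the statement is then clear. The cells have hyperbolic diameter at most $14/m$, and their $\tau$-measures are bounded below. The angle of $Q_w$ is comparable to $(1-|w|)/m$, so $\|u_a\|\approx m^{-1/p}\|a\|$. Thus \eqref{cells} and \eqref{restriction} hold. By Lemma \ref{kernel}, $Va=Bu_a$ defines a bounded operator from $S_0(\cA)$ to $Y$.

By \eqref{taylor}, $|f-u_{\cR f}|\lesssim f^*/m$, and so $(f-u_{\cR f})^*\lesssim f_2^*/m$. Lemmas \ref{maximal} and \ref{kernel} give
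$$\|f-V\cR f\|=\|B(f-u_{\cR f})\|\lesssim\|f\|/m,\qquad f\in Y,$$
with a constant independent of $m$. For large $m$, the Neumann series shows that $V\cR$ is invertible on the closed subspace $Y$. Hence the identity of $Y$ factors through $S_0(\cA)$.
\end{proof}

\begin{prop}\label{interpolation}
There is $R_0=R_0(p,\alpha)\ge2$ with the following property. Let $1/2\le r_1<r_2<\cdots$ satisfy $\rho(r_n,r_{n+1})\ge R_0$. For each $n$, let $\cA_n$ be a finite subset of the circle $|z|=r_n$ whose points are at mutual distance at least $R_0$. Then there is a bounded operator $\cT:S(\cA)\to X$ with $\cR\cT=\Id$. For every semigroup, \eqref{restriction} holds and $\cT(S_0(\cA))\subseteq Y$. In particular, $S_0(\cA)\prec Y$.
\end{prop}

\begin{proof}
Take $Q_w=\Delta(w,1/2)$. A circle $|z|=r$ meets the cells of at most one row $\cA_n$, and in that case $1-r\approx1-r_n$. It meets each of these cells in a set of angular measure $\lesssim1-r_n$, and the measure is $\approx1-r_n$ if $r=r_n$. So $\|u_a\|\approx\|a\|$, and \eqref{cells} and \eqref{restriction} hold with constants independent of $R_0$. Define
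$$\cT_0a=\sum_{w\in\cA}a_w(1-|w|)^{-\alpha-\frac1p}k_w.$$
Since $|k_w(z)|\approx\int_{Q_w}|k_\xi(z)|\,d\tau(\xi)$, the series of absolute values is $\lesssim Ku_a$. By Lemma \ref{kernel} and \eqref{cells}, $\cT_0$ is bounded from $S(\cA)$ to $X$ and maps $S_0(\cA)$ into $Y$.

Let $a'=\cR\cT_0a-a$. As $k_w(w)=1$, for $z\in Q_w$ we have
\begin{align*}
|u_{a'}(z)|&\le\sum_{w'\ne w}|a_{w'}|(1-|w'|)^{-\alpha-\frac1p}|k_{w'}(w)|\\
&\lesssim\int_{\rho(z,\xi)\ge R_0-1}|k_\xi(z)u_a(\xi)|\,d\tau(\xi)\le e^{-\alpha(R_0-1)}K^+u_a(z).
\end{align*}
Hence $\|\cR\cT_0-\Id\|\le1/2$ if $R_0$ is large. The inverse of $\cR\cT_0$ is given by its Neumann series, so it preserves $S_0(\cA)$. We take $\cT=\cT_0(\cR\cT_0)^{-1}$.
\end{proof}

Every sequence in $\D$ with $|w_n|\to1$ has a subsequence to which this proposition applies, with one point in each row. Then $S(\cA)=\ell_\infty$. Moreover, $S_0(\cA)=\ell_\infty$ if $v(w_n)$ is bounded, and $S_0(\cA)=c_0$ if $v(w_n)\to\infty$. This case already has two consequences.

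\begin{thm}\label{inclusion}
Let $(\varphi_t)$ and $(\psi_t)$ be semigroups, with speeds $v_\varphi$, $v_\psi$ and sets of boundary regular fixed points $\cF_\varphi$, $\cF_\psi$.
\begin{itemize}
\item[(a)] $[\varphi_t,X]\subseteq[\psi_t,X]$ if and only if $v_\psi$ is bounded on every set on which $v_\varphi$ is bounded.
\item[(b)] If $(\varphi_t)$ is not parabolic, the inclusion holds if and only if $\cF_\varphi\subseteq\cF_\psi$. If $(\varphi_t)$ is parabolic and $(\psi_t)$ is not, it never holds.
\item[(c)] The map $[\varphi_t,X]\mapsto\cF_\varphi$ is a bijection from the maximal subspaces of non-parabolic semigroups onto the countable subsets of $\T$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The condition is sufficient by Theorem \ref{distance}. If it fails, there are points $w_n$ with $v_\varphi(w_n)$ bounded and $v_\psi(w_n)\to\infty$. Then $|w_n|\to1$, and we apply Proposition \ref{interpolation} to a subsequence. The function $f=\cT(1,1,\dots)$ belongs to $[\varphi_t,X]$. It does not belong to $[\psi_t,X]$, because $\cR f\notin c_0$.

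(b) The first assertion follows from (a) and Proposition \ref{slow}(a),(b). For the second, Proposition \ref{slow}(c) shows that $\{v_\varphi<1\}$ is not covered by a compact set and finitely many Stolz regions. So $v_\psi$ is unbounded on it.

(c) By (b) and Proposition \ref{slow}(b), only surjectivity remains. Given a countable set $\{\zeta_j\}\subset\T$, let $G(z)=-zP(z)$, where $1/P(z)=1+\sum_j2^{-j}\frac{\zeta_j+z}{\zeta_j-z}$. By \eqref{atom} and Theorem \ref{brfp}, the elliptic semigroup generated by $G$ has $\cF=\{\zeta_j\}$.
\end{proof}

For parabolic semigroups the fixed points are not enough. Consider the generators $(1-z)^{2-c}(1+z)^c$, where $-1\le c<1$. They are all parabolic and have $\cF=\{1\}$, since the speed tends to infinity at every other boundary point. Near $1$ the speed is comparable to $|1-z|^{2-c}/(1-|z|)$. By Theorem \ref{inclusion}(a), the maximal subspaces decrease strictly as $c$ increases.

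The second consequence strengthens the theorem of \cite{ACR} that $[\varphi_t,X]\ne X$.

\begin{thm}\label{uncomplemented}
For every semigroup, $[\varphi_t,X]$ is not complemented in $X$, and $X/[\varphi_t,X]$ contains a complemented copy of $\ell_\infty/c_0$.
\end{thm}

\begin{proof}
By Lemma \ref{window} there are points $w_n$ with $\sigma(w_n)\to\infty$. Applying Proposition \ref{interpolation} to a subsequence, we get $\cT:\ell_\infty\to X$ and $\cR:X\to\ell_\infty$ with $\cR\cT=\Id$, $\cT(c_0)\subseteq Y$ and $\cR(Y)\subseteq c_0$. Passing to quotients, we obtain $\ell_\infty/c_0\prec X/Y$. If $\Pi$ were a bounded projection from $X$ onto $Y$, then $\cR\Pi\cT$ would be a bounded projection from $\ell_\infty$ onto $c_0$. By Phillips' theorem there is none \cite[Chapter VII]{Die}.
\end{proof}

\section{The isomorphic type of the maximal subspace}

The spaces $E_d$ of the introduction are $S_0(\cA^d)$, $d=1,2,3$, for the following arrays, in which $n$ labels the row:
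\begin{gather*}
\cA^1=\{(n,k)\in\N^2:k\le n\},\quad h=n;\\
\cA^2=\{(n,j)\in\N^2\},\quad h=j;\qquad\qquad\cA^3=\{(n,j,k)\in\N^3\},\quad h=j.
\end{gather*}
For $p<\infty$, $E_2$ is the space of relatively compact sequences in $\ell_p$, that is, $C(\beta\N,\ell_p)$. We use the same arrays for $p=\infty$, and then $E_1\cong c_0$ and $E_2\cong E_3\cong c_0(\ell_\infty)$.

\begin{thm}\label{types}
Let $0<p\le\infty$ and $\alpha>0$. The space $[\varphi_t,H(p,\infty,\alpha)]$ is isomorphic to
\begin{itemize}
\item[(1)] $E_1$, if $(\varphi_t)$ has no boundary regular fixed point;
\item[(2)] $E_2$, if $(\varphi_t)$ has a boundary regular fixed point and is not parabolic;
\item[(3)] $E_3$, if $(\varphi_t)$ is parabolic.
\end{itemize}
If $p<\infty$, no two of the spaces $E_1$, $E_2$, $E_3$ are isomorphic.
\end{thm}

In case (1) the maximal subspace is $H(p,0,\alpha)$, whose isomorphic type for $p\ge1$ is known from the work of Lusky \cite{Lus}. We include this case because the same proof covers it.

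Two results on sequence spaces are needed. We say that an array is of {\sl class 1} if its rows and its sets $\{h\le\lambda\}$ are finite. It is of {\sl class 2} if $\sup_n\#\{i\in\cA_n:h(i)\le\lambda\}<\infty$ for every $\lambda$. Every array is of {\sl class 3}. We denote by $\cA^d_\triangle$ the part of $\cA^d$ in which no coordinate exceeds $n$.

\begin{lemma}\label{decomposition}
Let $Z$ be a quasi-Banach space and $d\in\{1,2,3\}$. If $S_0(\cA^d_\triangle)\prec Z\prec S_0(\cA)$ for some array $\cA$ of class $d$, then $Z\cong E_d$.
\end{lemma}

\begin{proof}
We first show that $S_0(\cA)\prec E_d$ for every array $\cA$ of class $d$. It is enough to find an injection $\cA\to\cA^d$ that sends different rows into different rows, and under which a set has bounded height if and only if its image has. Extension by zero and restriction then give the factorization. For $d=1$, send $\cA_n$ into row $m_n$, where $m_n\ge\#\cA_n$ and $m_1<m_2<\cdots$. For $d=2$, divide $\N$ into consecutive finite blocks $I_1,I_2,\dots$ with $\#I_j\ge\sup_n\#\{i\in\cA_n:\lceil h(i)\rceil=j\}$, and send $\{i\in\cA_n:\lceil h(i)\rceil=j\}$ into $\{n\}\times I_j$. For $d=3$, send that set into $\{n\}\times\{j\}\times\N$.

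Next we show that $E_d\prec S_0(\cA^d_\triangle)$. For $d=1$ the two spaces are equal. For $d=2,3$, divide $\N$ into infinite sets $L_1,L_2,\dots$ and fix a free ultrafilter on each of them. Given $a\in E_d$, form the family on $\cA^d_\triangle$ whose $l$-th row, for $l\in L_n$, is the truncation of the $n$-th row of $a$. Given an element of $S_0(\cA^d_\triangle)$, form the family on $\cA^d$ whose $n$-th row is the coordinatewise limit of the given rows along the ultrafilter on $L_n$. Both maps are linear, do not increase the norm, and commute with multiplication by $\chi_{\{h>\lambda\}}$. So they act between $E_d$ and $S_0(\cA^d_\triangle)$, and their composition is the identity of $E_d$.

Now let $W=c_0(E_d)$. This is the space $S_0$ of the array $\N\times\cA^d$, with rows $\{l\}\times\cA^d_n$ and height $l+h$. That array is of class $d$. Hence
$$W\prec E_d\prec Z\prec E_d\prec W,\qquad W\cong c_0(W).$$
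We finish with Pe{\l}czy\'nski's decomposition method. Write $W\cong Z\oplus Z'$ and $Z\cong W\oplus W'$. Then $W\cong c_0(Z)\oplus c_0(Z')\cong Z\oplus W$, and $Z\cong W\oplus W\oplus W'\cong W\oplus Z$. So $Z\cong W$. The same argument gives $E_d\cong W$.
\end{proof}

To tell $E_2$ from $E_3$ we use two classical facts.

\begin{thmx}\label{classical}
\begin{itemize}
\item[(a)] {\rm(Phillips' Lemma, \cite[Chapter VII]{Die})} Let $\mu_m\in\ell_\infty^*$ satisfy $\mu_m(a)\to0$ for every $a\in\ell_\infty$. Then $\sum_l|\mu_m(e_l)|\to0$, where $(e_l)$ are the unit vectors.
\item[(b)] {\rm(\cite{Rut})} Let $1\le q<\infty$. The projection constant of $\ell_q^n$, which is the infimum of $\|U\|\|V\|$ over all $U:\ell_q^n\to\ell_\infty$ and $V:\ell_\infty\to\ell_q^n$ with $VU=\Id$, tends to infinity with $n$.
\end{itemize}
\end{thmx}

\begin{lemma}\label{distinct}
If $0<p<\infty$, then $E_2$ and $E_3$ are not isomorphic.
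\end{lemma}

\begin{proof}
Let $Z=(\sum_n\ell_p^n)_{\ell_\infty}$, with coordinate injections $\iota_n$ and projections $\pi_n$. The entries $(n,1,k)$ with $k\le n$ show that $Z\prec E_3$. So it suffices to rule out bounded operators $U:Z\to E_2$ and $V:E_2\to Z$ with $VU=\Id$. Suppose that they exist.

Let $\Pi_m$ be the projection of $E_2$ onto its first $m$ columns. Its range is isomorphic to $\ell_\infty$, and $\Pi_my\to y$ for every $y\in E_2$. Put $q=\max\{p,1\}$, and consider $A_{m,n}=\pi_nV\Pi_mU\iota_n$ as an operator on $\ell_q^n$. For fixed $m$ it factors through $\ell_\infty$, with a bound independent of $n$. For $p<1$ this holds because the norm of an operator from $\ell_1^n$ to a Banach space is attained at a coordinate vector, and because $\|\cdot\|_{\ell_1}\le\|\cdot\|_{\ell_p}$.

If $\|\Id-A_{m,n}\|\le1/2$, the identity of $\ell_q^n$ factors through $\ell_\infty$ with twice that bound. By Theorem \ref{classical}(b) this is impossible for large $n$. So there are $n_1<n_2<\cdots$, vectors $x_m$ of norm one in $\ell_p^{n_m}$, and functionals $x_m^*$ of norm at most one on $\ell_p^{n_m}$, such that
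$$|x_m^*(x_m-A_{m,n_m}x_m)|>1/2.$$
For $p<1$ we take a coordinate vector as $x_m$. Define $\mu_m\in\ell_\infty^*$ by
$$\mu_m(a)=x_m^*\,\pi_{n_m}V(\Id-\Pi_m)U\Bigl(\sum_la_l\,\iota_{n_l}x_l\Bigr),$$
where the sum is taken coordinatewise in $Z$. Then $\mu_m(a)\to0$ for every $a\in\ell_\infty$, while $|\mu_m(e_m)|>1/2$. This contradicts Theorem \ref{classical}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Suppose that the semigroup is in case $(d)$. In case (1) it is elliptic, so Proposition \ref{slow}(b) applies in cases (1) and (2). It shows that the array of Proposition \ref{sampling} is of class $d$; for $d=3$ there is nothing to check. By Lemma \ref{decomposition}, it remains to prove that $S_0(\cA^d_\triangle)\prec Y$. We do this by finding an array $\cA$ as in Proposition \ref{interpolation} for which $S_0(\cA)$ is, after relabelling, $S_0(\cA^d_\triangle)$.

In case (1), let $r_n$ tend to $1$ fast enough, and take $n$ points on $|z|=r_n$ at mutual distance at least $R_0$. The sets $\{\sigma\le\lambda\}$ are compact. So the subsets of $\cA$ of bounded height are the finite ones, just as in $\cA^1$.

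In cases (2) and (3) we have $\cF\ne\emptyset$. By Proposition \ref{slow}(a) there is $\lambda_1\ge1$ such that the open set $\{\sigma<\lambda_1\}$ meets every circle $|z|=r$. With $C_1$ as in Lemma \ref{window}, put
$$\lambda_{j+1}=e^{8R_0}C_1\lambda_j,\qquad D_j=\{z\in\D:\lambda_j\le\sigma(z)\le C_1\lambda_j\}.$$
By Lemma \ref{speed}(a), the sets $D_j$ are at mutual distance at least $R_0$. By Lemma \ref{window}, each $D_j$ meets the circle $|z|=r$ for all $r$ close enough to $1$. In case (3), the same lemma and Proposition \ref{slow}(c) give more:
$$\lim_{r\to1}\frac{|\{\theta:re^{i\theta}\in D_j\}|}{1-r}=\infty.$$
A hyperbolic disk of radius $R_0$ covers an angular measure $O(1-r)$ of the circle. So in case (3), for $r$ close enough to $1$, the set $D_j\cap\{|z|=r\}$ contains any prescribed number of points at mutual distance at least $R_0$.

We can therefore choose the radii $r_n$ inductively, with $r_1\ge1/2$ and $\rho(r_n,r_{n+1})\ge R_0$, and form $\cA_n$ as follows. For each $j\le n$, take one point of $D_j\cap\{|z|=r_n\}$ in case (2), and $n$ such points at mutual distance at least $R_0$ in case (3). A subset of $\cA$ has bounded height if and only if it meets only finitely many of the $D_j$. Hence $S_0(\cA)$ is $S_0(\cA^d_\triangle)$, and we conclude that $Y\cong E_d$.

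Finally, $E_1$ is separable, whereas $E_2$ and $E_3$ contain $\ell_\infty$. Lemma \ref{distinct} completes the proof.
\end{proof}

\end{document}
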